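# $E_8$-type and infinite TBA equations for the third order ODE with quintic and sextic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact thermodynamic Bethe ansatz (TBA) equations for the third order ODE with monomial potential of degree five and six, the quantum Seiberg–Witten curves of the $(A_2,A_4)$ and $(A_2,A_5)$ Argyres–Douglas theories. In degree five we prove that the Stokes multipliers give the ground state solution of the $E_8$-type TBA equations, as conjectured by Ito, Kondo and Shu. In degree six we obtain an infinite TBA system, with one Y-function for each primitive Eisenstein integer up to sign and a dense set of integration rays. Both systems hold for all values of the Planck constant. The required analyticity is proved, and the expansions of the Y-functions agree with the WKB periods to all orders.

## 1 Introduction

The ODE/IM correspondence [1, 2] relates Stokes multipliers of ordinary differential equations to functional relations of integrable models. For the Schrödinger equation with polynomial potential it gives TBA equations for the WKB periods [3]. These are the conformal limit [4] of the integral equations of Gaiotto, Moore and Neitzke [5].

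Ito, Kondo and Shu [6] studied the third order ODE with a potential of degree $N+1$. For $N=2,3$ they followed the TBA equations through the walls of marginal stability and found the $D_4$ and $E_6$-type equations at the monomial potential. They tested the relation to the WKB periods numerically. For $N=4$ they conjectured the $E_8$-type equations, but the wall-crossing was too complicated to carry out.

Several related results are known. Dorey and Tateo [7] found the T–Q relation for monomial potentials. Assuming that certain zeros are real, they derived a non-linear integral equation and compared it numerically with known TBA systems. Suzuki [8] obtained the $E_8$ T-system from the fusion hierarchy of the dilute $A_3$ model, and a version for perturbed defects appears in [9]. The cluster algebra of $\mathrm{Gr}(3,N+4)$ has type $E_8$ for $N=4$ and is of infinite type for $N\ge5$ [10]. The spectral networks of polynomial cubic differentials have been classified up to degree three [11].

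In this paper we work directly at the monomial potential, without crossing any wall. For $N=4$ we prove the conjecture of [6]. The algebraic $E_8$ structure is expected from [8, 10], and the main task is to show that the T-functions have no zeros in the physical strip. We then treat $N=5$, the first case of infinite type. There the Stokes multiplier obeys a Markov-type cubic relation, which generates infinitely many Y-functions. We prove that they satisfy the closed system (5.9). To our knowledge this system is new.

Section 2 introduces the WKB period and the Stokes multipliers. Section 3 determines the asymptotics and zeros of the basic T-function. Sections 4 and 5 derive the TBA equations for $N=4$ and $N=5$, and section 6 contains the conclusions. The two proofs about zeros are given in the appendices.

## 2 Third order ODE

Throughout, $m=N+1$ is $5$ or $6$. After rescaling $x$, the equation $\epsilon^3\psi'''+(x^m+1)\psi=0$ becomes
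$$\psi'''+(x^m+E)\psi=0,\qquad E^\mu=\epsilon^{-1},\qquad \mu=\frac{m+3}{3m}<1.\tag{2.1}$$
We write $s=e^\theta=E^\mu$ and
$$\omega=e^{\frac{2\pi i}{m+3}},\quad \zeta=e^{\frac{2\pi i}{m}},\quad \eta=e^{\frac{\pi i}{3}},\quad \delta=\frac{\pi}{2m+6},\quad F^{[j]}(E)=F(e^{ij\delta}E).$$
For an entire function, $j$ is defined modulo $4m+12$. The shift $[1]$ is $\theta\to\theta+\pi i/6m$.

### 2.1 WKB analysis

Put $\psi=\exp(\epsilon^{-1}\int P\,dx)$ with $P=\sum_n\epsilon^np_n$. The Riccati equation determines the $p_n$ from $p_0=-(x^m+1)^{1/3}$. In particular [6],
$$p_1=-\frac{p_0'}{p_0},\qquad p_2=-\frac{p_0'^2}{p_0^3}+\frac{2p_0''}{3p_0^2}.$$
Define the formal series
$$I(z)=\kappa z+\sum_{n\ge2}c_nz^{1-n},\qquad \kappa=\int_0^\infty\!\big((x^m+1)^{\frac13}-x^{\frac m3}\big)dx,\qquad c_n=-\int_0^\infty\! p_n\,dx.$$

Let $\gamma_*$ be the cycle that starts at $x=0$ with $p_0=-1$, encircles the branch point $e^{\pi i/m}$ anticlockwise, and then encircles $e^{-\pi i/m}$ clockwise. We denote by $\Pi(s)$ its WKB period $-\epsilon^{-1}\oint_{\gamma_*}P\,dx$ at $\epsilon=\eta/s$. This phase makes the leading coefficient positive.

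Deform $\gamma_*$ onto the rays $\arg x=0,\pm2\pi/m$. A change of sheet multiplies $p_n$ by $\eta^{2(1-n)}$, and $x\to\zeta x$ multiplies $p_ndx$ by $\zeta^{1-n}$. The arcs at infinity only supply the subtraction in $\kappa$, and $p_1$ cancels between the two loops. Hence
$$\Pi(s)=I(\eta s)+I(\bar\eta s)-I(\eta\zeta s)-I(\bar\eta\bar\zeta s).\tag{2.2}$$

### 2.2 Subdominant solution

We use the following standard facts of WKB theory [12] (see also [7]).

First, (2.1) has a unique solution with
$$\phi(x,E)\sim\frac{x^{-m/3}}{i\sqrt3}\exp\Big(-\frac{3}{m+3}x^{\frac{m+3}{3}}\Big),\qquad x\to\infty,\quad|\arg x|\le\frac{\pi}{m+3}.\tag{2.3}$$
It is entire in $x$ and $E$. The WKB series is an asymptotic expansion of $\phi$ and its derivatives at large $x$.

Second, the function $Q(E)=i\sqrt3\,\phi(0,E)$ satisfies
$$\log Q(E)\sim-\tfrac13\log E+I(E^\mu)\tag{2.4}$$
uniformly in closed subsectors of $|\arg E|<\pi$. The WKB estimates apply there because, for all $x\ge0$, the root $-(x^m+E)^{1/3}$ has the smallest real part of the three.

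For arbitrary $\arg E$ the WKB estimates hold for $x\ge C|E|^{1/m}$. Gronwall's inequality on the remaining interval shows that $\phi,\phi',\phi''$ at $x=0$ are $O(\exp C|E|^\mu)$.

In Appendix A we show that all zeros of $Q$ are negative. Hadamard's theorem then gives $Q(E)=Q(0)\prod_n(1+E/E_n)$ with $E_n>0$. Therefore
$$|Q(re^{i\varphi})|\ \text{ decreases as }|\varphi|\text{ increases from }0\text{ to }\pi.\tag{2.5}$$

### 2.3 Stokes multipliers

For $k\in\frac12\mathbb Z$ let $\phi_k(x,E)=\omega^k\phi(\omega^{-k}x,\omega^{-mk}E)$. It solves (2.1) for integer $k$ and the adjoint equation otherwise. The Wronskian of $\phi_{-1/2}$ and $\phi_{1/2}$ solves (2.1) and has the behaviour (2.3) on the positive axis, so it equals $\phi$ [7].

Introduce the vectors $v_n=(\phi_{n/2},\phi_{n/2}',\phi_{n/2}'')|_{x=0}$ for $n\in\mathbb Z$. Define dot and cross products on $\mathbb C^3$ by
$$u\cdot v=u_0v_2-u_1v_1+u_2v_0,\qquad (u\times v)\cdot w=\det(u,v,w).$$
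They obey the usual identities, in particular $u\times(v\times w)=(u\cdot w)v-(u\cdot v)w$. We have
$$v_{n-1}\times v_{n+1}=v_n,\qquad v_{n+2m+6}=v_n,\qquad v_{n+1}=\mathrm{diag}(\omega^{\frac12},1,\omega^{-\frac12})\,v_n^{[-2m]}.\tag{2.6}$$
The diagonal matrix preserves both products. Thus $n\to n+1$ acts as the shift $[-2m]$ on every scalar built from the $v_n$.

By (2.6), $v_n\cdot v_{n+1}=0$. Expanding $v_{n+1}=(v_{n-1}\times v_{n+1})\times v_{n+2}$ gives $v_n\cdot v_{n+3}=1$ for all $n$. Put
$$a_n=v_n\cdot v_{n+5},\qquad b_n=v_n\cdot v_{n+7},\qquad w_n=v_{n-2}\times v_{n+2}.$$
Writing either factor of $w_n$ as a cross product, we obtain
$$w_n=a_{n-3}v_{n-1}-v_{n-3}=a_{n-2}v_{n+1}-v_{n+3}.\tag{2.7}$$
Hence
$$v_{n+6}=a_{n+1}v_{n+4}-a_nv_{n+2}+v_n,\qquad b_n=a_na_{n+2}-a_{n+1}.\tag{2.8}$$
The second relation is the dot product of the first with $v_{n-1}$, after relabelling. So the $a_n$ are the Stokes multipliers. They are shifts of a single entire function $T$ of order at most $\mu$, defined by
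$$a_n=T^{[6-3m-2mn]}.\tag{2.9}$$

## 3 T-function and WKB period

Let $q_n$ be the first component of $v_n$. The first component of $u\times v$ is $u_0v_1-u_1v_0$, so $q_3(w_3)_0=q_5q_2+q_1q_4$. Together with (2.7), this gives the T–Q relation of [7]:
$$T=\Lambda_++\Lambda_0+\Lambda_-,\qquad \Lambda_\pm=\omega^{\pm1}\frac{Q^{[\pm(6-3m)]}}{Q^{[\pm(m+6)]}},\qquad\Lambda_0=\frac{Q^{[6-m]}Q^{[m-6]}}{Q^{[m+6]}Q^{[-m-6]}}.\tag{3.1}$$
In particular $T$ is real on the real axis, and $T(0)=1+2\cos\frac{2\pi}{m+3}$.

### 3.1 Asymptotic expansion

On the ray $E=e^{12i\delta}r$ the three terms are
$$\Lambda_+=\omega\frac{Q^{[18-3m]}}{Q^{[6-3m]}},\qquad \Lambda_0=\frac{Q^{[18-m]}Q^{[m+6]}}{Q^{[6-3m]}Q^{[6-m]}},\qquad \Lambda_-=\omega^{-1}\frac{Q^{[-m-6]}}{Q^{[6-m]}},$$
where the right hand sides are evaluated at $r>0$. By (2.5), $|\Lambda_0|$ and $|\Lambda_-|$ are at most one. In $\Lambda_+$ the factor $\omega$ cancels the logarithms in (2.4), and
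$$\log\Lambda_+\sim S(s):=I(-ie^{\frac{\pi i}m}s)-I(-ie^{-\frac{\pi i}m}s)=\nu s+O(s^{-1}),\qquad \nu=2\kappa\sin\frac\pi m.$$
On this ray $\arg s=2\pi/m<\pi/2$, so $\Lambda_+$ is exponentially large and $\log T\sim S$. On the conjugate ray, $\log T$ is asymptotic to the series with conjugate coefficients.

The function $Te^{-\nu s}$ has exponential type in the sector $|\arg s|\le2\pi/m$, whose opening is less than $\pi$. It has limits along both edges. By the Phragmén–Lindelöf theorems it is bounded, the two limits agree, and the convergence is uniform in the sector. Apply the same argument successively to $s^k$ times the remainder of the expansion. It follows that the two series coincide and that
$$\log T\sim S(s),\qquad |\arg E|\le12\delta.\tag{3.2}$$

Use the conjugate form of $S$ for $T^{[6-m]}$ and the original form for $T^{[m-6]}$. The four resulting terms are those of (2.2), so
$$\log\big(T^{[6-m]}T^{[m-6]}\big)\sim\Pi(s)\tag{3.3}$$
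to all orders.

### 3.2 Zeros

In Appendix B we prove that $T(E)=T(0)\prod_n(1+E/r_n)$ with all $r_n>0$. We will use two consequences:
$$|T(re^{i\varphi})|\ \text{ decreases with }|\varphi|\in[0,\pi],\qquad\quad |T(E)|\ge T(0)>2\ \text{ for }\ \mathrm{Re}\,E\ge0.\tag{3.4}$$

## 4 $(A_2,A_4)$ and $E_8$-type TBA equations

Let $m=5$. Then $v_{n+16}=v_n$ and $a_n=T^{[-9-10n]}$. The step $n\to n+3$ is the shift $[2]$.

### 4.1 T-system

Let $C_j$ be the determinant of the tridiagonal matrix with diagonal $T^{[1-j]},T^{[3-j]},\dots,T^{[j-1]}$ and off-diagonal entries $1$. Put $C_0=1$. The Desnanot–Jacobi identity reads
$$C_j^{[1]}C_j^{[-1]}=1+C_{j-1}C_{j+1}.\tag{4.1}$$
The diagonal of $C_j^{[j-10]}$ is $a_0,a_3,\dots,a_{3j-3}$, and for $j\ge2$
$$C_j^{[j-10]}=v_0\cdot\Big(v_4\times\big(v_7\times\cdots\times(v_{3j-2}\times v_{3j+2})\big)\Big).\tag{4.2}$$
To see this, replace the innermost product by $w_{3j}=a_{3j-3}v_{3j-1}-v_{3j-3}$ and use $v_{3j-5}\times v_{3j-3}=v_{3j-4}$. This gives the three-term recurrence of the determinants, with initial values $v_0\cdot v_3=1$ and $v_0\cdot v_5=a_0$.

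Define $f_n=w_n\cdot v_{n+8}$ and $g_n=w_n\cdot(v_{n+5}\times v_{n+11})$. Expanding the latter gives $g_n=b_{n-5}b_{n-2}-1$. By periodicity, (4.2) becomes
$$C_5^{[-5]}=w_2\cdot\big(v_7\times(v_{10}\times w_{-1})\big),\qquad C_6^{[-4]}=w_2\cdot\big(v_7\times(v_{10}\times(v_{13}\times w_2))\big).$$
We evaluate these using
$$\begin{gathered}v_{10}\times(v_{13}\times w_2)=f_2v_{13}-w_2,\qquad v_7\times(v_{10}\times w_{-1})=f_{-1}v_{10}-w_{-1},\\ v_{10}\times w_{-1}=b_{-6}v_{13}-v_1,\qquad w_2\cdot w_{-1}=1,\qquad w_2\cdot(v_7\times v_1)=b_0.\end{gathered}$$
The result is
$$C_6^{[-4]}=f_2g_2,\qquad C_5^{[-5]}=f_{-1}f_2-1=b_{-6}g_2-b_0.\tag{4.3}$$

Now define eight entire functions by
$$(T_1,T_3,T_5,T_7,T_8)=(C_1,\dots,C_5),\qquad T_2^{[-3]}=b_0,\qquad T_4^{[-4]}=f_2,\qquad T_6^{[-4]}=g_2.$$
The identities above become
$$T_6=T_2^{[1]}T_2^{[-1]}-1,\qquad C_6=T_4T_6,\qquad T_8=T_4^{[1]}T_4^{[-1]}-1=T_6^{[1]}T_2^{[-2]}-T_2^{[2]}.$$
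Multiplying the last expression by $T_2$ gives $T_2T_8=T_6^{[1]}T_6^{[-1]}-1$. With (4.1), we have obtained
$$T_a^{[1]}T_a^{[-1]}=1+Y_a,\qquad Y_a:=\prod_bT_b^{G_{ab}}.\tag{4.4}$$
Here $G$ is the incidence matrix of the $E_8$ diagram formed by the chain $1,3,5,7,8,6,2$, with node $4$ attached to node $8$.

### 4.2 Analyticity

Consider the physical strip $|\mathrm{Im}\,\theta|\le\pi/30$, that is, $|\arg E|\le\delta$. By (3.4), the diagonal entries of $C_1,\dots,C_6$ have modulus greater than $2$ there. The matrices are strictly diagonally dominant, so these determinants do not vanish. Since $C_6=T_4T_6$, this covers every $T_a$ except $T_2$.

For $T_2$, (2.8) gives $T_2=T^{[6]}T^{[-6]}-T^{[16]}$. When $|\arg E|\le2\delta$, (3.4) gives $|T^{[16]}|\le|T^{[6]}|$ and $|T^{[-6]}|>2$. Hence $T_2\ne0$ there.

At large $E$, each $C_j$ equals the product of its diagonal entries up to an exponentially small relative error. The same holds for $T_2\simeq T^{[6]}T^{[-6]}$, and therefore for $T_6$ and $T_4=C_6/T_6$. By (3.2), each $\log T_a$ is asymptotic in the strip to an integer combination of the series $S(e^{\pi ij/30}s)$. In particular $\log T_a=\nu_ae^\theta+o(1)$ with real $\nu_a$.

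These formulas give $\nu_a>0$ for $a\neq4$, and (4.4) gives $\nu_4>0$. The leading order of (4.4) then shows that $(\nu_a)$ is the Perron–Frobenius vector of $G$, with eigenvalue $2\cos\frac\pi{30}$ and $\nu_1=\nu$. Each $T_a$ is real and nonzero for $E\ge0$, and hence positive there.

### 4.3 TBA equations

Set $M_a=2\cos\frac{\pi}{30}\,\nu_a$ and $L_a=\log(1+Y_a^{-1})$. The functions $F_a=\log T_a-\nu_ae^\theta$ are holomorphic and bounded in the closed strip. For real $\theta$, (4.4) reads $F^{[1]}+F^{[-1]}=GF+L$. Cauchy's theorem gives
$$F=\sigma\star(GF+L),\qquad\sigma(\theta)=\frac{15}{2\pi\cosh15\theta},$$
where $\star$ is convolution on the real line. Since $\int\sigma=\frac12$ and $\|G\|=2\cos\frac\pi{30}<2$, iteration converges. Using $\log Y_a=M_ae^\theta+(GF)_a$, we find
$$\boxed{\ \log Y_a=M_ae^\theta+\sum_{b=1}^8K_{ab}\star L_b,\qquad \widetilde K(k)=G\Big(2\cosh\frac{\pi k}{30}-G\Big)^{-1}\ }\tag{4.5}$$
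for all real $\theta$, where $\widetilde K$ is the Fourier transform of $K$. These are the massless $E_8$-type TBA equations of [13], with $M_1=4\kappa\sin\frac\pi5\cos\frac\pi{30}$.

The solution is unique among real functions with $\log Y_a-M_ae^\theta$ bounded. We use a contraction argument in the spirit of [14]. Any such solution satisfies
$$\log Y_a-M_ae^\theta=\sum_bG_{ab}\,\sigma\star\big(\log(1+Y_b)-M_be^\theta\big).$$
The map $u\mapsto\log(1+e^u)$ is $1$-Lipschitz. The right hand side therefore contracts the norm $\max_a\sup_\theta|u_a|/M_a$ by the factor $\cos\frac\pi{30}<1$.

Finally, $Y_1=T^{[1]}T^{[-1]}-1$, so (3.3) gives $\log Y_1\sim\Pi(e^\theta)$ to all orders. By section 4.2 and (4.4), the other $\log Y_a$ are asymptotic to integer combinations of the rotated periods $\Pi(e^{\theta+\pi ij/30})$. This proves the conjecture of [6].

## 5 $(A_2,A_5)$ and infinite TBA equations

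Let $m=6$. Then $E=s^2$, $\nu=\kappa$ and $\Pi=2S$. Moreover $a_{n+3}=a_n$ and $v_{n+18}=v_n$.

### 5.1 Markov relation

The dot products of (2.8) with $v_0$ give
$$v_0\cdot v_9=a_1b_0-a_0^2+1,\qquad v_0\cdot v_{11}=a_0(v_0\cdot v_9)-a_2b_0+a_0,\qquad b_0=a_0a_2-a_1.$$
Periodicity gives $v_0\cdot v_{11}=b_{11}=a_1a_2-a_0$. Equating the two expressions and dividing by $a_0$, we obtain
$$a_0^2+a_1^2+a_2^2-a_0a_1a_2=3.\tag{5.1}$$
With $t(s)=T(s^2)$, these three multipliers are $t(s)$, $t(\eta s)$ and $t(\eta^2s)$ in some order.

Let $\mathcal P$ be the set of primitive vectors of the lattice $\mathbb Z[\eta]$. Write $\varphi_\gamma=\arg\gamma$ and $\langle\alpha,\beta\rangle=\frac2{\sqrt3}\mathrm{Im}(\bar\alpha\beta)$, so that $\langle1,\eta\rangle=1$. Define entire functions $t_\gamma=t_{-\gamma}$ for $\gamma\in\mathcal P$ by
$$t_u(s)=t(us)\quad(u^6=1),\qquad t_{\alpha+\beta}+t_{\alpha-\beta}=t_\alpha t_\beta\quad(\langle\alpha,\beta\rangle=\pm1).\tag{5.2}$$
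The definition is consistent because the dual graph of the Farey tessellation is a tree. Each step exchanges the two roots of a quadratic equation of the form (5.1). Hence, for $\langle\alpha,\beta\rangle=\pm1$,
$$t_\alpha^2+t_\beta^2+t_{\alpha+\beta}^2-t_\alpha t_\beta t_{\alpha+\beta}=3.\tag{5.3}$$
We also have the symmetries $t_{u\gamma}(s)=t_\gamma(us)$ and $t_{\bar\gamma}(\bar s)=\overline{t_\gamma(s)}$.

### 5.2 Y-functions

The rays of angle $\pi j/6$ divide the plane into twelve closed cones. We claim that there is $c>0$ such that, whenever $\gamma$ and $\bar s$ lie in the same cone,
$$|t_\gamma(s)|\ge\tfrac52,\qquad|t_\gamma(s)|\ge e^{c|\gamma|(1+|s|)}.\tag{5.4}$$
By symmetry we may take the cone spanned by $1$ and $1+\eta$, so that $-\pi/6\le\arg s\le0$.

From (3.4), $|t_1|\ge|t_\eta|\ge|t_{\eta^2}|$ and $|t_1|\ge1+2\cos\frac{2\pi}9>\frac52$. Also $t_\eta\neq0$. Therefore $t_{1+\eta}=t_1t_\eta-t_{\eta^2}$ has no zeros in this sector, and it tends to infinity by (3.2). We bound it on the two edges.

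- On $\arg s=-\pi/6$ we have $t_\eta=\bar t_1$, so $|t_{1+\eta}|\ge|t_1|(|t_1|-1)>\frac52$.
- On $s\ge0$ we have $t_{\eta^2}=\bar t_\eta$, and (5.1) gives $|t_{1+\eta}|^2=t_1^3-3t_1+|t_\eta|^2>\frac{25}4$.

The minimum principle gives $|t_{1+\eta}|\ge\frac52$ throughout the sector.

We now use the growth argument for Markov triples, as in Bowditch [15]. Suppose that $\langle\alpha,\beta\rangle=1$, that $|t_\alpha|,|t_\beta|\ge\frac52$, and that $|t_{\alpha-\beta}|\le\max(|t_\alpha|,|t_\beta|)$. Then
$$|t_{\alpha+\beta}|\ge\tfrac35|t_\alpha t_\beta|\ge\tfrac32\max(|t_\alpha|,|t_\beta|).\tag{5.5}$$
The pairs $(\alpha,\alpha+\beta)$ and $(\alpha+\beta,\beta)$ inherit the hypotheses, which hold initially for $(1,1+\eta)$. Thus, for $\gamma=p+q(1+\eta)$ in the cone,
$$\tfrac35|t_\gamma|\ge\big(\tfrac35|t_1|\big)^p\big(\tfrac35|t_{1+\eta}|\big)^q.$$
Both bases are at least $\frac32$ and grow exponentially with $|s|$. This proves (5.4). The same induction gives $t_\gamma(0)>0$.

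We can therefore define $\ell_\gamma(s)$ on these sectors by $t_\gamma=2\cosh\ell_\gamma$, continuously from $\ell_\gamma(0)>0$. It is holomorphic, with $\mathrm{Re}\,\ell_\gamma\ge\log2$. On the ray $s=e^{\theta-i\varphi_\gamma}$ we set
$$Y_\gamma(\theta)=e^{2\ell_\gamma},\qquad L_\gamma(\theta)=\log\frac{t_\gamma^2-3}{t_\gamma^2-4}=\log\frac{1-Y_\gamma^{-6}}{(1-Y_\gamma^{-1})(1-Y_\gamma^{-2})(1-Y_\gamma^{-3})}.\tag{5.6}$$
Here $\log Y_\gamma$ means $2\ell_\gamma$, and $L_\gamma$ is the principal logarithm. By (5.4), $|L_\gamma|\le C|t_\gamma|^{-2}$.

The functions $\ell_\gamma$ are almost additive. Each primitive $\gamma$ in the interior of a cone is the sum of two Farey parents $\alpha,\beta$ in that cone. We show that
$$\Delta_\gamma:=\ell_\alpha+\ell_\beta-\ell_\gamma\quad\text{satisfies}\quad|\Delta_\gamma|\le6|t_\gamma|^{-2}.\tag{5.7}$$
Equation (5.3) can be written as
$$\big(t_\gamma-2\cosh(\ell_\alpha+\ell_\beta)\big)\big(t_\gamma-2\cosh(\ell_\alpha-\ell_\beta)\big)=-1.$$
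Since $\mathrm{Re}\,\ell\ge\log2$, (5.5) gives
$$|2\cosh(\ell_\alpha-\ell_\beta)|\le\tfrac12\max(|t_\alpha|,|t_\beta|)+\tfrac54\le\tfrac23|t_\gamma|.$$
So $2\cosh(\ell_\alpha+\ell_\beta)$ lies within $3/|t_\gamma|$ of $t_\gamma$, and $|t_\gamma|\ge\frac{15}4$. On that disc the derivative of $\mathrm{arccosh}(z/2)$ has modulus at most $2/|t_\gamma|$. This proves (5.7) modulo $2\pi i$. Continuity from $s=0$, where $\Delta_\gamma$ is real, removes the ambiguity.

By (3.2), $\ell_1\sim S(s)$ and $\ell_{1+\eta}\sim S(s)+S(\eta s)$. The $\Delta_\gamma$ are exponentially small. Hence, for $\gamma=p+q\eta$ in the first cone,
$$2\ell_\gamma(s)\sim p\,\Pi(s)+q\,\Pi(\eta s)=2\kappa\gamma s+O(s^{-1}).\tag{5.8}$$
The series is the WKB period of $p\gamma_*+q\gamma_*'$, where $\gamma_*'$ is the image of $\gamma_*$ under $x\to\eta x$. The other cones follow by symmetry.

### 5.3 TBA equations

We first derive equations with finitely many rays. Let $\mathcal F_0$ consist of the twelve primitive vectors on the edges of the cones. Obtain $\mathcal F_{j+1}$ from $\mathcal F_j$ by inserting the sum of each adjacent pair. The union of these sets is $\mathcal P$.

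Fix $j$. When $\bar s$ lies between adjacent vectors $\alpha,\beta\in\mathcal F_j$, let $\lambda_s:\mathbb Z[\eta]\to\mathbb C$ be the additive map with $\lambda_s(\alpha)=\ell_\alpha(s)$ and $\lambda_s(\beta)=\ell_\beta(s)$. For $\gamma\in\mathcal F_j$ put
$$F(\theta)=\lambda_s(\gamma)-\kappa\gamma s,\qquad s=e^\theta.$$
This function is holomorphic between the lines $\mathrm{Im}\,\theta=-\varphi_\alpha$, $\alpha\in\mathcal F_j$. It is bounded by (5.8), and $F(\theta+\pi i)=-F(\theta)$.

Let $\beta$ and $\beta'$ be the anticlockwise and clockwise neighbours of $\alpha$. Then $\beta+\beta'=k\alpha$ for an integer $k$. Evaluating $\lambda_s$ on the basis $\alpha,\beta$ from the two sides of the line of $\alpha$, we find
$$F_{\rm below}-F_{\rm above}=\langle\alpha,\gamma\rangle J_\alpha^{(j)},\qquad J_\alpha^{(j)}=\ell_\beta+\ell_{\beta'}-k\ell_\alpha.$$
There is no jump on the line of $\gamma$, where $\lambda_s(\gamma)=\ell_\gamma$. Apply Cauchy's theorem to $F(\theta')/\sinh(\theta'-\theta)$ over one period in $\mathrm{Im}\,\theta'$. For real $\theta$ this gives
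$$\log Y_\gamma(\theta)=2\kappa|\gamma|e^\theta+\sum_{\alpha\in\mathcal F_j/\pm}\frac{\langle\alpha,\gamma\rangle}{\pi i}\int_{\mathbb R}\frac{J_\alpha^{(j)}(e^{\theta'-i\varphi_\alpha})\,d\theta'}{\sinh(\theta-\theta'+i\varphi_\alpha-i\varphi_\gamma)},$$
with the term $\alpha=\pm\gamma$ omitted. It remains to let $j\to\infty$.

**Limit of a jump.** Each refinement replaces $(\beta,\beta',k)$ by $(\beta+\alpha,\beta'+\alpha,k+2)$. It changes $J_\alpha$ by $-\Delta_{\alpha+\beta}-\Delta_{\alpha+\beta'}$. By (5.4) and (5.7), $J_\alpha^{(j)}$ converges uniformly on the ray of $\alpha$.

To identify the limit, put $u_n=t_{\beta+n\alpha}$ for $n\in\mathbb Z$. Equations (5.2) and (5.3) give
$$u_n=A_+e^{n\ell_\alpha}+A_-e^{-n\ell_\alpha},\qquad A_+A_-=\frac{t_\alpha^2-3}{t_\alpha^2-4}.$$
Since $t_{\beta'+n\alpha}=u_{-k-n}$, we have
$$\lim_{j\to\infty}e^{J_\alpha^{(j)}}=\lim_{n\to\infty}u_nu_{-k-n}e^{-(k+2n)\ell_\alpha}=A_+A_-.$$
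The limit of $J_\alpha^{(j)}$ is continuous on the ray and real at $s=0$. It therefore equals $L_\alpha$.

**Limit of the sum.** The rays accumulate, but the small denominators are compensated by the pairing. Indeed $|\sinh(u+i\varphi)|\ge|\sin\varphi|\cosh u$, so
$$\left|\frac{\langle\alpha,\gamma\rangle}{\sinh(u+i\varphi_\alpha-i\varphi_\gamma)}\right|\le\frac{2|\alpha||\gamma|}{\sqrt3\cosh u}.$$
The difference $J_\alpha^{(j)}-L_\alpha$ is the sum of $\Delta_\xi$ over those $\xi\notin\mathcal F_j$ that have $\alpha$ as a parent. Each $\xi$ has two parents, both shorter than $\xi$. By (5.4) and (5.7),
$$\sum_{\alpha\in\mathcal F_j}|\alpha|\sup|J_\alpha^{(j)}-L_\alpha|+\sum_{\alpha\notin\mathcal F_j}|\alpha|\sup|L_\alpha|\le C\sum_{\xi\notin\mathcal F_j}|\xi|e^{-2c|\xi|}\longrightarrow0.$$

We have proved that, for every $\gamma\in\mathcal P$ and every real $\theta$,
$$\boxed{\ \log Y_\gamma(\theta)=2\kappa|\gamma|e^\theta+\sum_{\substack{\alpha\in\mathcal P/\pm\\ \alpha\ne\pm\gamma}}\frac{\langle\alpha,\gamma\rangle}{\pi i}\int_{\mathbb R}\frac{L_\alpha(\theta')\,d\theta'}{\sinh(\theta-\theta'+i\varphi_\alpha-i\varphi_\gamma)}\ }\tag{5.9}$$
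with $L_\alpha$ given by (5.6). The sum converges absolutely and uniformly in $\theta$.

The system has the general form of [4, 5], with a ray for every rational slope. This pattern and the exponents in (5.6) suggest a relation to the weighted projective line of type $(2,3,6)$, which has a family of tubes at every rational slope [16]. Our derivation uses no information about the BPS spectrum.

### 5.4 Ultraviolet limit and central charge

At $\theta\to-\infty$, (5.9) becomes
$$\log Y_\gamma(-\infty)=\sum_{\alpha\in\mathcal P/\pm}|\langle\alpha,\gamma\rangle|\,L_\alpha(-\infty).$$
This is an analogue of Hines's product formula for the once-punctured torus [17], where the right hand side of (5.1) is $0$. It is also related to the length norm of McShane and Rivin [18].

At $\theta\to+\infty$, take $\gamma=1$ in (5.9). Dominated convergence and the symmetry $L_{\eta\alpha}=L_\alpha$ show that the coefficient of $e^{-\theta}$ is
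$$\frac2{\sqrt3\pi}\sum_{\alpha\in\mathcal P/\pm}|\alpha|\int e^\theta L_\alpha\,d\theta.$$
By (5.8) this coefficient equals $2c_2$. The integrals of section 2.1 give
$$\kappa=\frac{\Gamma(\frac16)\Gamma(-\frac12)}{6\,\Gamma(-\frac13)},\qquad c_2=\frac29B\Big(\frac{11}6,\frac12\Big),\qquad\kappa c_2=\frac{5\pi}{36\sqrt3}.$$
With $M_\alpha=2\kappa|\alpha|$, the effective central charge of (5.9), counting each pair $\pm\alpha$ once, is therefore
$$\frac6{\pi^2}\sum_{\alpha\in\mathcal P/\pm}M_\alpha\int_{\mathbb R}e^\theta L_\alpha(\theta)\,d\theta=\frac53.$$

## 6 Conclusions and Discussion

We have extended the $D_4$ and $E_6$ results of [6] to the next two degrees. The quintic monomial gives the unique ground state solution of the $E_8$-type equations (4.5). The sextic monomial gives a solution of the infinite system (5.9). In both cases the expansions of the Y-functions reproduce WKB periods to all orders.

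Some questions are left open. We have treated the monomial potentials only, and not the intermediate chambers. We have not proved that the solution of (5.9) is unique. The identification with the WKB periods is an equality of asymptotic series, and we have not addressed their Borel summability. In degree seven and higher, the reduction to a single cubic relation used in section 5 is not available.

## Appendix A. Zeros of $Q$

The reality of these zeros was conjectured in [7]. Statements of this kind belong to the oscillation theory of two-term equations, and we give a direct proof.

Put $u_0=i\sqrt3\,\phi$, $u_1=-u_0'$ and $u_2=u_0''$, and let a dot denote $-d/dx$. With $V=x^m+E$,
$$\dot u_0=u_1,\qquad\dot u_1=u_2,\qquad\dot u_2=Vu_0.$$
For $E\ge0$ all $u_j$ are positive at large $x$ and increase as $x$ decreases. Hence $Q(E)>0$.

Let $\mathrm{Im}\,E>0$ and $\rho_j=\dot u_j/u_j$, so that $\rho_0\rho_1\rho_2=V$. In the large $x$ expansion of $\log\rho_j$, the first term that depends on $E$ is $Ex^{-m}/3$, and all earlier terms are real. So the angles $\vartheta_j=\arg\rho_j$ are positive at large $x$, and their sum is $\arg V\le\arg E<\pi$. As long as no $u_j$ vanishes,
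$$\dot\vartheta_0=\mathrm{Im}(\rho_1-\rho_0),\qquad\dot\vartheta_1=\mathrm{Im}(\rho_2-\rho_1),\qquad\dot\vartheta_2=\mathrm{Im}(\rho_0-\rho_2)+(\arg V)^{\displaystyle\cdot}.$$
The last term is non-negative for $x\ge0$. While the angles are non-negative we thus have $\dot\vartheta_j\ge-|\rho_j|\vartheta_j$, so they stay positive. Consequently $0<\vartheta_j<\arg E$.

Suppose that $x_0\ge0$ is the largest zero of any $u_j$, say of order $k$. Then $\rho_j\simeq-k/(x-x_0)$ as $x\downarrow x_0$. This forces $\vartheta_j\to\pi$, a contradiction. So $Q(E)\ne0$ for $\mathrm{Im}\,E>0$, and by conjugation for $\mathrm{Im}\,E<0$.

## Appendix B. Zeros of $T$

On the negative axis, (3.1) reads
$$T(-r)=\Lambda_0+2R\cos\Theta,\qquad\Lambda_0=\left|\frac{Q^{[3m]}}{Q^{[m]}}\right|^2,\qquad R=\left|\frac{Q^{[12-m]}}{Q^{[m]}}\right|,$$
$$\Theta=4\delta+\arg Q^{[12-m]}+\arg Q^{[m]}.$$
The functions on the right are evaluated at $r$, and the arguments are continued from $r=0$. By (2.5), $R>0$ and $0\le\Lambda_0\le R^2\le R$. The product formula for $Q$ shows that $\Theta$ increases from $4\delta<\pi/3$. Equation (2.4) gives
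$$\Theta(r)=\nu\sin(\pi\mu)\,r^\mu+o(1).$$

We have $T(-r)>0$ where $\cos\Theta=\frac12$, and $T(-r)\le0$ where $\cos\Theta=-\frac12$. For each $n\ge0$ there is therefore a zero $-r_n$ with
$$n\pi+\tfrac\pi3\le\Theta(r_n)\le n\pi+\tfrac{2\pi}3.$$
The counting function of these zeros satisfies $\mathcal N(r)\ge\Theta(r)/\pi-\frac23$.

Let $H(E)=\prod_n(1+E/r_n)$. As $y\to+\infty$,
$$\log|H(\pm iy)|=\int_0^\infty\frac{y^2\,\mathcal N(r)\,dr}{r(r^2+y^2)}\ge\nu\cos\Big(\frac{\pi\mu}2\Big)y^\mu-\frac34\log y-O(1).$$
The imaginary axis lies in the sector of (3.2). Hence the entire function $T/H$ is $O(|E|^{3/4})$ on that axis. Its order is at most $\mu<1$, so Phragmén–Lindelöf extends this bound to both half-planes. By Liouville's theorem $T/H$ is constant, and $T=T(0)H$.
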